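\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Triangle-free planar graphs have induced forests\\ on three fifths of their vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every triangle-free planar graph on $n$ vertices, other than the cube, has an induced forest on at least $(3n+2)/5$ vertices. The best previous bounds were $(4n+3)/7$ for bipartite planar graphs and $5n/9$ for triangle-free planar graphs. The result follows from a lower bound on the number of edges of a graph that is critical for the feedback vertex number. The proof uses neither discharging nor computation.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. Let $a(G)$ be the largest order of an induced forest in $G$. Akiyama and Watanabe \cite{AW} conjectured that $a(G)\ge 5n/8$ for every bipartite planar graph on $n$ vertices. The cube $Q_3$ shows that this would be best possible.

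The best previous bound for bipartite planar graphs is $a(G)\ge(4n+3)/7$, due to Wang, Xie and Yu \cite{WXY}. For the larger class of triangle-free planar graphs, Salavatipour \cite{Sal} proved $a(G)\ge(17n+24)/32$, Dross, Montassier and Pinlou \cite{DMP} proved $a(G)\ge(6n+7)/11$, and Le \cite{Le} proved $a(G)\ge5n/9$. Le raised the problem of reaching $4n/7$ in this class, and his bound is still listed as the best known in \cite[Table 1]{DPV}. We improve the coefficient in both classes.

\begin{theorem}\label{main}
If $G\neq Q_3$ is a triangle-free planar graph on $n\ge1$ vertices, then
\[
a(G)\ge \frac{3n+2}{5}.
\]
Hence $a(G)\ge(3n+1)/5$ for all triangle-free planar graphs, and in particular for all bipartite planar graphs.
\end{theorem}

The conjectured coefficient $5/8$ remains open.

A \emph{feedback vertex set} is a set of vertices meeting every cycle. Call one of minimum size an \emph{optimal set}, and denote its size by $\tau(G)=|V(G)|-a(G)$. A graph is \emph{critical} if it is connected, has an edge, and deleting any edge decreases $\tau$. Write $e(H)$ for the number of edges of $H$.

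\begin{theorem}\label{crit}
Every critical triangle-free planar graph $H\ne Q_3$ satisfies $e(H)\ge5\tau(H)-2$.
\end{theorem}

The graph $K_{3,3}$ minus an edge gives equality in both theorems.

The proofs in \cite{Sal,DMP,Le} also use inequalities involving the number of edges. The difference here is that the inequality is required only for critical graphs. We exploit this through a function on vertex subsets, in the spirit of the potential method of Kostochka and Yancey \cite{KY}. Apart from textbook facts, we use only the following result; see also \cite{NSS}.

\begin{theorem}[Payan and Sakarovitch \cite{PS}]\label{ps}
Every cyclically $4$-edge-connected cubic graph $G$ on $n$ vertices has $\tau(G)=\lceil(n+2)/4\rceil$.
\end{theorem}

\section{Preliminaries}

A \emph{$k$-vertex} is a vertex of degree $k$, and $u\sim v$ means that $u$ and $v$ are adjacent. We write $W+v$ for $W\cup\{v\}$ and $W-v$ for $W\setminus\{v\}$. \emph{Euler's bound} says that a triangle-free plane graph on $n\ge3$ vertices has at most $2n-4$ edges. If a $2$-connected graph attains it, then all faces are quadrilaterals and the graph is bipartite.

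Every proper subgraph of a critical graph has smaller $\tau$. We need three further facts about a critical graph $H$.
\begin{itemize}
\item[(F1)] \emph{Every vertex $v$ lies in an optimal set}, since $\tau(H-v)=\tau(H)-1$.
\item[(F2)] \emph{$H$ is $2$-connected.} It contains a cycle. Suppose $H=H_1\cup H_2$, where $H_1,H_2$ each have an edge and share only the vertex $v$. Put $t_i=\tau(H_i-v)$, so that $\tau(H)=t_1+t_2+1$. The proper subgraph $H_1\cup(H_2-v)$ shows that $\tau(H_1)\le t_1$. Likewise $\tau(H_2)\le t_2$. Then $\tau(H)\le t_1+t_2$, a contradiction.
\item[(F3)] To \emph{suppress} a $2$-vertex with nonadjacent neighbours is to replace it by an edge between them. \emph{Suppression preserves $\tau$ and criticality}, because $\tau$ is invariant under subdivision.
\end{itemize}

A \emph{core} of a graph is a minimal subgraph with the same value of $\tau$. The components of a core are critical. The core of a forest is empty.

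\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{crit}]
Let $H_1,\dots,H_k$ be the components of a core of $G$. By Theorem \ref{crit} and Euler's bound, $5\tau(H_i)\le2|V(H_i)|-2$ unless $H_i=Q_3$. Since $\tau(Q_3)=3$, in that case $5\tau(H_i)=2|V(H_i)|-1$. Hence $5\tau(G)\le2n-2$, unless the core is a single spanning cube. In that case $G=Q_3$ by Euler's bound.
\end{proof}

\subsection*{A minimal counterexample}

Put $\eps(H)=5\tau(H)-e(H)$. Each suppression increases $\eps$ by one. For the rest of the paper, $G$ is a plane counterexample to Theorem \ref{crit} with as few edges as possible. It has vertex set $V$, $n$ vertices and $m$ edges. Thus $\eps(G)\ge3$, and:
\begin{itemize}
\item[(M)] A critical triangle-free planar graph with fewer than $m$ edges has $\eps\le2$, unless it is the cube, which has $\eps=3$. In particular, it has $\eps\le2$ if it has a $2$-vertex.
\end{itemize}

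For $W\subseteq V$, let $d(W)$ be the sum of the degrees in $G$ of the vertices of $W$. Let $\partial W$ be the number of edges leaving $W$, and put $\tau(W)=\tau(G[W])$. Define
\[
\sigma(W)=d(W)-10\tau(W).
\]
Then $\sigma(V)=-2\eps(G)\le-6$. Since $G$ is critical,
\begin{equation}\label{split}
\tau(G)\ge\tau(W)+\tau(V\setminus W)+1\qquad(\emptyset\ne W\ne V).
\end{equation}
If $R\subseteq Z\subseteq V$ and no cycle of $G-R$ meets $Z$, then $\tau(G)\le|R|+\tau(V\setminus Z)$, and so
\begin{equation}\label{del}
\sigma(V\setminus Z)\le10|R|-6-d(Z).
\end{equation}
When we do not specify $R$, we take $R=Z$.

A \emph{piece} is a critical subgraph $X$ of $G$ with $V(X)\ne V$. Write $\partial X$ for $\partial V(X)$, and put
\[
\beta(X)=d(V(X))-2e(X),\qquad \sigma(X)=d(V(X))-10\tau(X)=\beta(X)-2\eps(X).
\]
The difference $\beta(X)-\partial X$ is twice the number of edges of $G[V(X)]$ that are not in $X$. Let $W\ne V$, let $X_1,\dots,X_k$ be the components of a core of $G[W]$, and let $U$ be the set of \emph{uncovered} vertices, those in $W$ but not in this core. Then
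\begin{equation}\label{sum}
\sigma(W)=d(U)+\sum_{i=1}^k\sigma(X_i).
\end{equation}
Most of the proof compares the upper bound \eqref{del} with lower bounds obtained from \eqref{sum}.

An optimal set $S$ of $G[W]$ \emph{joins} two edges leaving $W$ if their ends in $W$ lie in the same component of $G[W]-S$. It \emph{separates} a set of such edges if it joins no two of them. If $B\subseteq V\setminus W$ and some optimal set of $G[W]$ separates the edges between $W$ and $B$, then clearly $\tau(W\cup B)=\tau(W)+\tau(B)$. So \eqref{split} gives:
\begin{itemize}
\item[(S)] If $\emptyset\ne W\ne V$, no optimal set of $G[W]$ separates all the edges leaving $W$.
\end{itemize}

\section{Lower bounds on $\sigma$}

By Euler's bound, every cube in $G$ is an induced subgraph. The next lemma was proved by Le \cite{Le} for cubes whose vertices have degree at most four in $G$.

\begin{lemma}\label{cube}
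Let $X$ be a cube in $G$, and let $B\subseteq V\setminus V(X)$ send at most five edges to $X$. Then $\tau(V(X)\cup B)=3+\tau(B)$. Consequently $\partial X\ge6$.
\end{lemma}

\begin{proof}
Two opposite vertices of a face of $X$, together with any vertex of the opposite face, form an optimal set of $X$. In particular, any two vertices of $X$ lie in a common optimal set.

We may discard the components of $G[B]$ that send at most one edge to $X$. Each remaining component attaches to a single face of $X$. Let $F$ be the set of remaining edges between $B$ and $X$.

Suppose first that all edges of $F$ end on one face $c_1c_2c_3c_4$. If two vertices of $X$ meet all but at most one edge of $F$, take an optimal set containing them. Otherwise all four $c_i$ meet $F$, and we may assume that $c_2,c_3,c_4$ each meet exactly one edge of $F$. Then take $c_1$, $c_3$ and the third neighbour of $c_2$ in $X$. In both cases the chosen set separates $F$.

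Otherwise there are two components: $K_1$, sending at most three edges, and $K_2$, sending two. If some vertex of $X$ meets all but at most one of the edges from $K_1$, take an optimal set containing it and a neighbour of $K_2$. If not, $K_1$ attaches to three vertices $c_1,c_2,c_3$ of a face $c_1c_2c_3c_4$, and $K_2$ has a neighbour $t$ on the opposite face. Then take $\{c_1,c_3,t\}$. After the chosen set is deleted, each $K_i$ sends at most one edge to $X$, so no cycle uses an edge of $F$.

This proves the equality. The last assertion follows from \eqref{split}, since $G\ne Q_3$.
\end{proof}

\begin{lemma}\label{three}
Let $X$ be an induced piece with $\eps(X)=2$ and $e(X)\le m-5$. Any three edges from $X$ to one component of $G-V(X)$ are separated by some optimal set of $X$.
\end{lemma}

\begin{proof}
If two of the edges have the same end in $X$, use (F1). Otherwise label their ends $t_1,t_2,t_3$ so that $t_1\not\sim t_2$. Form $H$ from $X$ by adding a vertex adjacent to $t_1$ and $t_2$, and connecting it to $t_3$ by a new path of length two. Then $H$ is triangle-free and $e(H)=e(X)+4<m$. Contracting the given component shows that $H$ is planar.

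If the lemma fails, then $\tau(H)=\tau(X)+1$, so $\eps(H)=3$. For $f\in E(X)$ we have $\tau(H-f)\le\tau(X-f)+1<\tau(H)$. Thus a core $H'$ of $H$ contains $X$, and is therefore connected and critical. Either $H'\ne H$ and $\eps(H')\ge4$, or $H'=H$ has a $2$-vertex. Both contradict (M).
\end{proof}

\begin{lemma}\label{nonneg}
Let $X$ be a piece. If $\eps(X)\le1$, then $\sigma(X)\ge1$. If $\sigma(X)<0$, then $X$ is induced, $\eps(X)=2$, and $V\setminus V(X)$ consists either of one $3$-vertex or of a $2$-vertex and an adjacent $3$-vertex.
\end{lemma}

\begin{proof}
By (F2), $\partial X\ge2$, so $X$ is induced whenever $\beta(X)\le3$. The case $\beta(X)=2$ contradicts (F1) and (S). Hence $\beta(X)\ge3$, which gives the first assertion.

Suppose $\sigma(X)<0$. By (M) and Lemma \ref{cube}, $\eps(X)=2$ and $\beta(X)=\partial X=3$. By (F2), $G-V(X)$ is connected. Lemma \ref{three} and (S) give $e(X)\ge m-4$, so $G-V(X)$ has at most one edge. The description follows.
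\end{proof}

By \eqref{sum}, we have $\sigma(W)\ge0$ whenever $V\setminus W$ contains a vertex of degree at least $4$, and whenever $d(V\setminus W)\ge6$.

\begin{lemma}\label{deg}
Every vertex of $G$ has degree $3$ or $4$.
\end{lemma}

\begin{proof}
If $d(v)\ge4$, then $0\le\sigma(V-v)\le4-d(v)$ by \eqref{del}, so $d(v)=4$.

Suppose $d(u)=2$. Then $u$ lies on a $4$-cycle $uaxb$, since otherwise suppressing $u$ contradicts (M). As $G$ is $2$-connected and $\eps(C_4)=1$, we may assume $d(a)\ge3$. By \eqref{del} with $R=\{a\}$ and $Z=\{a,u\}$, we have $\sigma(V\setminus Z)\le2-d(a)<0$. By \eqref{sum} and Lemma \ref{nonneg}, $d(a)=3$ and $X=G-a-u$ is critical with $\eps(X)=2$. Since $X$ has minimum degree at least two, $d(b),d(x)\ge3$. By symmetry, $d(b)=3$.

Suppose $d(x)=4$. Then $\sigma(V-x)\le0$. By \eqref{sum} and Lemma \ref{nonneg}, $u$ lies in a piece $Y\subseteq G-x$ with $\eps(Y)\ge2$. The vertices $a,u,b$ have degree two in $Y$. Since $Y$ is $2$-connected and is not $C_4$, no $4$-cycle of $Y$ contains $u$. Suppressing $u$ in $Y$ contradicts (M).

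So $d(x)=3$, and $b,x$ are adjacent $2$-vertices of $X$. Let $b',x'$ be their other neighbours in $X$. Then $b'\sim x'$, since otherwise suppressing $b$ in $X$ contradicts (M). Put $C=\{u,a,x,b\}$, so $d(C)=11$. Applying \eqref{del} with $R=\{a,b'\}$ and $Z=C+b'$ gives $0\le3-d(b')$. As $d(b')\le3$, we may also apply it with $R=\{a,x'\}$ and $Z=C+b'+x'$. This gives $0\le3-d(b')-d(x')$, which is impossible.
\end{proof}

Call a vertex set or a piece \emph{small} if it omits at least two vertices of $G$. By Lemmas \ref{nonneg} and \ref{deg}, $\sigma$ is nonnegative on small sets and small pieces. It follows that
\begin{equation}\label{two}
\tau(G-v-w)=\tau(G)-2\qquad\text{for all distinct }v,w\in V,
\end{equation}
since otherwise $\sigma(V-v-w)\le-6+10-d(v)-d(w)<0$.

\begin{lemma}\label{edgeconn}
$G$ is $3$-edge-connected.
\end{lemma}

\begin{proof}
Suppose $(A,B)$ is a partition of $V$ with exactly two crossing edges. Let $ab$ be one of them, with $a\in A$. Then $\tau(G)\le1+\tau(A-a)+\tau(B)$. By \eqref{split}, $\tau(A-a)=\tau(A)$ and $\tau(G)=\tau(A)+\tau(B)+1$. Likewise $\tau(B-b)=\tau(B)$. Thus $\tau(G-a-b)\ge\tau(G)-1$, contrary to \eqref{two}.
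\end{proof}

Distinct vertices $p,q\in W$ are \emph{linked in $W$} if both of the following hold:
\begin{itemize}
\item $G$ has a $p$--$q$ path of length at least two whose interior avoids $W$;
\item for every optimal set $S$ of $G[W]$, the vertices $p,q$ lie in the same component of $G[W]-S$.
\end{itemize}
In that case $p$ lies in no optimal set of $G[W]$. Hence $\tau(W-p)=\tau(W)$, that is,
\begin{equation}\label{linkdel}
\sigma(W)=d(p)+\sigma(W-p).
\end{equation}

\begin{lemma}\label{link}
If two nonadjacent vertices are linked in a small set $W$, then $\sigma(W)\ge5$.
\end{lemma}

\begin{proof}
Form $H$ from $G[W]$ by adding a vertex $z$ adjacent to the two linked vertices. Then $H$ is triangle-free and planar, $e(H)<m$, and $\tau(H)=\tau(W)+1$. So a core of $H$ has a component $Y$ containing the $2$-vertex $z$. Put $W_1=V(Y)-z$ and $W_2=W\setminus W_1$. By Lemma \ref{edgeconn} and (M),
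\[
d(W_1)\ge2(e(Y)-2)+\partial W_1\ge2e(Y)-1\ge10\tau(Y)-5.
\]
Since $W_2$ is small, $d(W_2)\ge10\tau(W_2)\ge10(\tau(H)-\tau(Y))$. Adding gives $d(W)\ge10\tau(W)+5$.
\end{proof}

\begin{lemma}\label{pos}
Every small piece, and hence every nonempty small set, has $\sigma\ge1$.
\end{lemma}

\begin{proof}
Let $X$ be a small piece with $\sigma(X)=0$, and put $B=V\setminus V(X)$. By Lemma \ref{nonneg}, $\eps(X)\ge2$.

Suppose $X$ is a cube, so $\partial X=6$. Each component of $G[B]$ attaches to one face of $X$, so it sends three or four edges to $X$ by Lemmas \ref{deg} and \ref{edgeconn}. Hence there are two components, with vertex sets $B_1,B_2$. Choose $s_i\in B_i$ with a neighbour in $X$. Lemma \ref{cube} and \eqref{split} give
\[
4+\tau(B)\le\tau(G)\le4+\tau(B-s_i).
\]
So $\tau(B_i-s_i)=\tau(B_i)$ for $i=1,2$. Then $\tau(G-s_1-s_2)\ge3+\tau(B)=\tau(G)-1$, contrary to \eqref{two}.

Thus $\eps(X)=2$ and $\beta(X)=4$. By Lemma \ref{edgeconn}, $X$ is induced and $G[B]$ is connected. Since $|B|\ge2$, we have $e(X)\le m-5$. Let $f_i=t_is_i$, for $1\le i\le4$, be the edges leaving $X$, with $s_i\in B$. By Lemma \ref{three}, some optimal set $S_i$ of $X$ separates the three edges other than $f_i$. Hence $\tau(G)\le1+\tau(X)+\tau(B-s_i)$. Together with \eqref{split}, this gives $\tau(B-s_i)=\tau(B)$ and $\tau(G)=\tau(X)+\tau(B)+1$. Therefore
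\begin{equation}\label{tight}
\sigma(B)\le4\qquad\text{and}\qquad\sigma(B-s_i)\le4-d(s_i).
\end{equation}

By (S), the set $S_i$ joins $f_i$ to some $f_j$, and it joins no other pair. Call $j$ the \emph{mate} of $i$. For every optimal set $T$ of $G[B]$, some cycle of $G$ avoids $S_i\cup T$. This cycle must cross between $X$ and $B$ exactly in $f_i$ and $f_j$. So $s_i$ and $s_j$ are equal or linked in $B$. By \eqref{tight} and Lemma \ref{link}, they are equal or adjacent.

The vertices $t_i$ are distinct. Indeed, $t_i\notin S_i$, so if $t_i=t_j$ with $j\ne i$, then $j$ is the mate of $i$. This gives a double edge or a triangle. The argument so far applies to every small piece with $\sigma=0$, so \eqref{sum} yields:
\begin{itemize}
\item[$(*)$] If $W$ is small and $\sigma(W)=0$, then each vertex of $W$ has at most one neighbour outside $W$.
\end{itemize}

We claim that there are distinct $s,s'\in\{s_1,\dots,s_4\}$, each having at least two neighbours in $V(X)\cup\{s,s'\}$. If two of the $s_i$ are adjacent, take those. Otherwise $s_i=s_j$ whenever $j$ is the mate of $i$, so every $s_i$ has two neighbours in $X$. The $s_i$ are not all equal, because $G[B]$ is connected, $|B|\ge2$, and degrees are at most four. This proves the claim.

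By \eqref{tight}, $\sigma(B-s)\le1$. By \eqref{sum}, $s'$ lies in a core of $G[B-s]$, so it has two neighbours in $B-s$. Hence $d(s')=4$, and by symmetry $d(s)=4$. Now $\sigma(B-s)=0$, and $s'$ contradicts $(*)$.
\end{proof}

\begin{lemma}\label{link2}
If any two vertices $p,q$ are linked in a small set $W$, then $\sigma(W)\ge5$.
\end{lemma}

\begin{proof}
Suppose $\sigma(W)\le4$. Then $p\sim q$ by Lemma \ref{link}. By \eqref{linkdel} and Lemma \ref{pos}, $d(p)=d(q)=3$ and $\sigma(W-p)=1$. But $q$ has at most one neighbour in $W-p$, so it is uncovered there. Then \eqref{sum} gives $\sigma(W-p)\ge3$, a contradiction.
\end{proof}

\section{Connectivity}

\begin{lemma}\label{span}
For every vertex $v$, every core of $G-v$ is connected and spans $G-v$. In particular, $G$ is $3$-connected. Moreover $\eps(G-v)\ge d(v)-2$, and $G-v$ is critical if $d(v)=4$.
\end{lemma}

\begin{proof}
By \eqref{del}, $\sigma(V-v)\le1$. If a core were not connected and spanning, all its components would be small, and \eqref{sum} and Lemma \ref{pos} would give $\sigma(V-v)\ge2$. Now (F2) shows that $G$ is $3$-connected. Also $\eps(G-v)=\eps(G)-5+d(v)\ge d(v)-2$.

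If $d(v)=4$, a core different from $G-v$ has $\eps\ge3$, so it is a cube by (M). This is impossible, because the core is spanning and cubes are induced.
\end{proof}

\begin{lemma}\label{cuts}
If $(A,B)$ is a partition of $V$ with $|A|,|B|\ge2$, then $\partial A\ge4$.
\end{lemma}

\begin{proof}
Suppose the crossing edges are $a_ib_i$ for $i=1,2,3$, with $a_i\in A$. Since the minimum degree is at least three, $|A|,|B|\ge3$. By $3$-connectivity, the six ends are distinct. Label them so that $a_2\not\sim a_3$.

By Lemma \ref{span}, $\tau(A-a_1)+\tau(B)<\tau(G-a_1)$. So, given any optimal sets of $G[A-a_1]$ and $G[B]$, some cycle of $G-a_1$ avoids both, and it must use $a_2b_2$ and $a_3b_3$. Thus $a_2,a_3$ are linked in $A-a_1$, and $b_2,b_3$ are linked in $B$. The same argument applied to $G-b_3$ shows that $a_1,a_2$ are linked in $A$.

By \eqref{linkdel} and Lemma \ref{link}, $\sigma(A)=d(a_1)+\sigma(A-a_1)\ge8$. By symmetry, $\sigma(B)\ge8$. But $\tau(G)\le\tau(A)+\tau(B)+2$, so $\sigma(A)+\sigma(B)\le\sigma(V)+20\le14$, a contradiction.
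\end{proof}

We record a consequence.
\begin{itemize}
\item[(C)] If $Y$ is a piece and $v\notin V(Y)$, the component of $G-V(Y)$ containing $v$ sends at least $d(v)$ edges to $Y$.
\end{itemize}

\begin{lemma}\label{both}
$G$ has both $3$-vertices and $4$-vertices, and $n\ge9$.
\end{lemma}

\begin{proof}
The number of $3$-vertices is $4n-2m\ge8$, so it suffices to show that $G$ is not cubic. If it is, Lemma \ref{cuts} and Theorem \ref{ps} give $\tau(G)\le(n+4)/4$, as $n$ is even. Then $3n/2\le5\tau(G)-3\le5n/4+2$, so $n=8$. Now $G$ attains Euler's bound and is bipartite. The only cubic bipartite graph on eight vertices is $Q_3$, a contradiction.
\end{proof}

\begin{lemma}\label{sep}
Let $z$ be a $4$-vertex and $pq$ an edge of $G-z$. There is no partition $(W_1,W_2)$ of $V\setminus\{z,p,q\}$ such that no edge joins $W_1$ to $W_2$ and $z$ has two neighbours in each part.
\end{lemma}

\begin{proof}
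Suppose there is. The graph $H=G-z$ is critical, so by (F2) both $p$ and $q$ have neighbours in both parts. Since $d(p)\le4$, we may assume that $p$ has exactly one neighbour $p'$ in $W_1$. Then $pp'$ is a bridge of $H-q$, so
\[
\tau(H)=1+\tau(H-q)=1+\tau(W_1)+\tau(W_2+p).
\]
Criticality gives $\tau(W_1)+\tau(W_2+p+q)<\tau(H)$, so $\tau(W_2+p+q)=\tau(W_2+p)$.

A cycle of $H$ meeting both $W_1$ and $W_2$ has the chord $pq$. A set meeting all chordless cycles meets all cycles, so $\tau(H)\le\tau(W_1+p+q)+\tau(W_2+p+q)$. Therefore
\begin{equation}\label{jump}
\tau(W_1+p+q)>\tau(W_1).
\end{equation}
Criticality also gives $\tau(W_1+p+q)+\tau(W_2)<\tau(H)$, and hence $\tau(W_2)<\tau(W_2+p)$.

If $q$ had only one neighbour in $W_2$, deleting $p$ would give
\[
\tau(H)=1+\tau(W_1+q)+\tau(W_2)\le\tau(W_1+q)+\tau(W_2+p),
\]
contrary to criticality. So $d(q)=4$, and $q$ has exactly one neighbour $q'$ in $W_1$. We have $p'\ne q'$ as $G$ is triangle-free. By \eqref{jump}, $p'$ and $q'$ are linked in $W_1$. Since $\partial W_1=4$, the number $\sigma(W_1)$ is even, so Lemma \ref{link2} gives $\sigma(W_1)\ge6$. But \eqref{del} gives
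\[
\sigma(W_1)+\sigma(W_2+p)=\sigma(V-z-q)\le6,
\]
contrary to Lemma \ref{pos}.
\end{proof}

\section{The neighbourhood of a $3$-vertex}

\begin{lemma}\label{four}
Let $u$ be a $3$-vertex.
\begin{itemize}
\item[(a)] Every $4$-cycle through $u$ bounds a face. Hence two neighbours of $u$ have at most one common neighbour besides $u$.
\item[(b)] If $u$ is adjacent to a $4$-vertex $v$, then $u$ lies on a $4$-cycle avoiding $v$.
\item[(c)] No $4$-cycle has degrees $3,4,3,4$ in cyclic order.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The cycle has no chord, and at most seven edges leave it. If both sides contain vertices, then one side receives at most three edges. By Lemma \ref{cuts} that side contains a single vertex. This vertex has three neighbours on the cycle, which creates a triangle. The second assertion holds because two edges at $u$ lie on exactly one common face.

(b) Otherwise, by Lemma \ref{span} and (M), suppressing $u$ in $G-v$ gives the cube. Then $n=10$ and $m=17$, contrary to Euler's bound.

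(c) Let $Z$ be the vertex set of such a cycle and $R$ its two $4$-vertices. Then \eqref{del} gives $\sigma(V\setminus Z)\le0$, contrary to Lemma \ref{pos}.
\end{proof}

\begin{lemma}\label{thread}
Let $v$ be a $4$-vertex, let $w\ne v$, and put $k=6-d(w)\in\{2,3\}$. Let $P=pu_1\dots u_kq$ be a path in $G-v-w$ in which each $u_i$ is a $3$-vertex of $G$ adjacent to $v$ or $w$. Suppose that some edge $u_iv$ and some edge $u_jw$ leave $P$ on opposite sides. Then $G-v-w$ has a $p$--$q$ path of length at most two.
\end{lemma}

\begin{proof}
Suppose not, and put $W=V-v-w$. By \eqref{del}, $\sigma(W)\le4+k$. Take a core of $G[W]$. If all the $u_i$ are uncovered, then \eqref{sum} and Lemma \ref{pos} give $\sigma(W)\ge3k+1>4+k$. So some component $Y$ of the core contains a vertex $u_i$, and therefore contains $P$.

By (F2), $P$ lies on a cycle of $Y$. This cycle separates $v$ from $w$, so (C) gives $\partial Y\ge4+d(w)=10-k$. Suppressing all the $u_i$ in $Y$ gives a critical triangle-free planar graph $Y'$. By (M),
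\[
\sigma(Y)\ge(10-k)-2(\eps(Y')-k)=10+k-2\eps(Y')\ge4+k.
\]
Equality must hold, so $Y'$ is the cube, and $V(Y)=W$ by \eqref{sum} and Lemma \ref{pos}. Thus $n=10+k$ and $m\ge(12+k)+(10-k)=22$. Euler's bound forces $k=3$ and shows that $G$ is bipartite. But $Y$ is a cube with one edge subdivided three times, so it has a $7$-cycle.
\end{proof}

\begin{lemma}\label{corner}
No $4$-cycle contains exactly one $4$-vertex.
\end{lemma}

\begin{proof}
Suppose $aucu'$ is such a cycle, with $d(a)=4$. It bounds a face. Let $b,x,b'$ be the third neighbours of $u,c,u'$, respectively. Lemma \ref{four}(a), applied at $c$, gives $b\ne b'$. Lemma \ref{four}(b), applied at $u$ and at $u'$, then gives $b\sim x$ and $b'\sim x$. The edges $ua$ and $cx$ leave the path $bucu'b'$ on opposite sides.

If $d(x)=4$, apply Lemma \ref{thread} to $a$, $x$ and the path $bucu'$. It shows that $b$ is adjacent to $u'$, $c$ or $b'$. The first is impossible as $b\ne b'$, and the others create triangles. So $d(x)=3$.

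The set $Z=\{c,u,u',x,a,b,b'\}$ now induces a cube minus a vertex, in which $c,u,u',x$ are $3$-vertices of $G$. Lemma \ref{thread}, applied to $a$, $x$ and $bucu'b'$, gives a common neighbour $t\notin Z$ of $b$ and $b'$.

If $d(b)=d(b')=4$, then \eqref{del} with $R=\{a,b,b'\}$ gives $\sigma(V\setminus Z)\le0$, contrary to Lemma \ref{pos}. If $d(b)=d(b')=3$, then $\{a,t\}$ is a vertex cut because $n\ge9$, contrary to Lemma \ref{span}.

So we may assume that $d(b)=4$ and $d(b')=3$. Exchanging the roles of $a$ and $b$ gives a common neighbour of $a$ and $b'$ outside $Z$, which must be $t$. Then $Z+t$ induces a cube with at most three edges leaving it, contrary to Lemma \ref{cube}.
\end{proof}

\begin{lemma}\label{domino}
No $3$-vertex has exactly two neighbours of degree $4$.
\end{lemma}

\begin{proof}
Suppose $u$ has neighbours $a,b,c$ of degrees $4,4,3$. By Lemma \ref{four}(a) and (b), there are faces $uayc$ and $ubxc$ with $x\ne y$. By Lemma \ref{corner}, $d(x)=d(y)=4$.

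Apply Lemma \ref{thread} to $a$, $x$ and the path $bucy$, and also to $b$, $y$ and the path $aucx$. We obtain a $b$--$y$ path avoiding $a,x$ and an $a$--$x$ path avoiding $b,y$, both of length at most two. Neither contains $u$ or $c$, since $G$ is triangle-free. Both run outside the two faces, and their ends alternate on the surrounding hexagon $uaycxb$. So they have a common middle vertex, which forms a triangle with $a$ and $y$.
\end{proof}

\begin{lemma}\label{ladder}
If a $4$-cycle consists of $3$-vertices, none of them has a neighbour of degree $4$.
\end{lemma}

\begin{proof}
Let $u_1u_2u_3u_4$ be the cycle and let $v_i$ be the third neighbour of $u_i$, with indices modulo $4$. By Lemma \ref{four}(a) and triangle-freeness, the cycle bounds a face and the $v_i$ are distinct.

We first show that no three of the $v_i$ are independent. Suppose $v_2,v_3,v_4$ are, and let $H$ be a core of $G-u_1$. By Lemma \ref{span}, $H$ is critical and spanning, and $\eps(H)\ge1$, with equality only if $H=G-u_1$. Suppressing $u_2$ and $u_4$ in $H$ creates no triangle. By (M), the result is the cube and $H=G-u_1$. Then $v_1$ is the only $4$-vertex of $G$. A face of this cube containing $v_1$ but not $u_3$ gives a $4$-cycle of $G$ that contradicts Lemma \ref{corner}.

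The graph induced by the $v_i$ is bipartite, so by K\H{o}nig's theorem it has a perfect matching. By planarity, this matching is not $\{v_1v_3,v_2v_4\}$. If the lemma fails, we may therefore assume that $v_1\sim v_2$, $v_3\sim v_4$ and $d(v_1)=4$. By Lemma \ref{corner}, $v_i\sim v_{i+1}$ implies $d(v_i)=d(v_{i+1})$. In particular, $d(v_2)=4$.

Whenever $d(v_i)=4$, apply Lemma \ref{thread} to $v_i$, $u_{i+2}$ and the path $v_{i-1}u_{i-1}u_iu_{i+1}v_{i+1}$. This gives a $v_{i-1}$--$v_{i+1}$ path $P_i$ of length at most two that avoids $v_i$. It also avoids the cycle, since each $u_j$ has only one neighbour off the cycle. When $P_i$ and $P_{i+1}$ are both defined, they meet by planarity. They have no common middle vertex, as this would form a triangle with $v_1$ and $v_2$.

It follows that $v_3\in P_1$ or $v_4\in P_2$, so $v_2\sim v_3$ or $v_1\sim v_4$. By symmetry, assume $v_2\sim v_3$. Then $d(v_3)=4$. Since $P_2$ and $P_3$ meet, $v_4\in P_2$ or $v_1\in P_3$. In either case $v_1\sim v_4$. The eight vertices now induce a cube with four edges leaving it, contrary to Lemma \ref{cube}.
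\end{proof}

\section{Proof of Theorem \ref{crit}}

By Lemma \ref{both}, some $3$-vertex $u$ has a neighbour of degree $4$. Suppose it has exactly one. By Lemmas \ref{four}(b) and \ref{corner}, $u$ then lies on a $4$-cycle of $3$-vertices, contrary to Lemma \ref{ladder}. So, by Lemma \ref{domino}, all three neighbours $a_1,a_2,a_3$ of $u$ have degree $4$.

By Lemma \ref{four}, the faces at $u$ are
\[
ua_1x_3a_2,\qquad ua_2x_1a_3,\qquad ua_3x_2a_1,
\]
where each $x_i$ has degree $4$. No vertex other than $u$ is adjacent to all the $a_i$: otherwise all three $4$-cycles of the resulting $K_{2,3}$ would bound faces, and $G$ would be $K_{2,3}$. Hence the $x_i$ are distinct and $x_i\not\sim a_i$. Let $y_i$ be the fourth neighbour of $a_i$. The $y_i$ differ from the seven vertices already named, and they are distinct by Lemma \ref{four}(a).

\medskip\noindent\emph{The vertices $y_1,y_2,y_3$ are independent.}
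Suppose $y_1\sim y_2$, and consider the chordless $5$-cycle $D=x_3a_1y_1y_2a_2$. The connected set $\{u,a_3,x_1,x_2\}$ lies on one side of $D$, which we call the outside. Thus $a_1$ and $a_2$ have no neighbours inside. The face $ua_1x_3a_2$ lies outside, so the two other neighbours of $x_3$ lie inside. Let $W_1$ be the set of vertices inside $D$, and let $W_2$ consist of $a_1$, $a_2$ and the vertices outside $D$. This partition contradicts Lemma \ref{sep}, with $z=x_3$ and $pq=y_1y_2$.

\medskip
Put $W=V\setminus\{x_1,x_2,x_3\}$. By \eqref{del},
\[
\sigma(W)\le12.
\]
Take a core of $G[W]$. The only neighbours of $a_i$ in $W$ are $u$ and $y_i$. If $u$ is uncovered, then so are all the $a_i$, and \eqref{sum} gives $\sigma(W)\ge15$. Hence $u$ lies in a component $Y$ of the core. This component contains $k\in\{2,3\}$ of the paths $ua_iy_i$, and if $k=2$ the remaining $a_i$ is uncovered.

Suppress the $k$ vertices $a_i$ of $Y$. Since the $y_i$ are distinct and independent, the result $Y'$ is a critical triangle-free planar graph, and $\eps(Y)=\eps(Y')-k$. By (F2), any two edges of $Y$ at $u$ lie on a cycle of $Y$. A cycle of $Y$ through $ua_1$ and $ua_2$ separates $x_3$ from $x_1$ and $x_2$, and similarly for the other pairs.

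\medskip\noindent\emph{Case $k=2$.}
Say $a_3$ is uncovered. By (C), $\partial Y\ge8$. As $u$ is a $2$-vertex of $Y'$, (M) gives $\eps(Y)\le0$. Therefore
\[
12\ge\sigma(W)\ge d(a_3)+\sigma(Y)\ge4+\partial Y\ge12.
\]
So $\partial Y=8$, and $V\setminus V(Y)=\{x_1,x_2,x_3,a_3\}$ by \eqref{sum} and Lemma \ref{pos}. But these four $4$-vertices span exactly two edges, so $\partial Y=12$, a contradiction.

\medskip\noindent\emph{Case $k=3$.}
The $x_i$ lie in three different components of $G-V(Y)$, so $\partial Y\ge12$ by (C). By (M),
\[
12\ge\sigma(W)\ge\sigma(Y)\ge12-2(\eps(Y')-3)\ge12.
\]
So $Y'$ is the cube, and $V(Y)=W$ by \eqref{sum} and Lemma \ref{pos}. Then $n=14$ and $m\ge e(Y)+\partial Y\ge15+12=27$, contrary to Euler's bound.

\medskip
Hence there is no counterexample. This proves Theorem \ref{crit}, and with it Theorem \ref{main}. \qed

\end{document}
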